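\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\DI}{DI}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
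\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\aq}{A_{\mathfrak{q}}}

\begin{document}

\title[Dirac cohomology beyond the good range]{Dirac cohomology of cohomologically induced modules beyond the good range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected linear reductive Lie group. We compute the Dirac cohomology of a cohomologically induced module of $G$ from that of the inducing module, assuming only that the induction is concentrated in one degree. This covers all weakly fair $\aq(\lambda)$ modules, and all modules induced from weakly unipotent representations in the weakly fair range. For $Sp(2n,\bbR)$ and $SO^*(2n)$, Dong and Wong computed the Dirac index of the latter class. We obtain its full Dirac cohomology, and show that for these two groups the induction creates no cancellation in the index.
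\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected linear reductive Lie group, with Cartan involution $\theta$ and maximal compact subgroup $K=G^\theta$. Write $\frg=\frk\oplus\frp$ for the complexified Cartan decomposition. Let $\frt$ be the complexified Lie algebra of a maximal torus of $K$, and let $\fra$ be its centralizer in $\frp$. We do not assume that $G$ is equal rank, so $\fra$ may be non-zero. Fix an invariant symmetric form $B$ which is positive definite on $\frp_0$ and negative definite on $\frk_0$. Fix also a positive system $\Delta^+(\frk,\frt)$, with half sum $\rho_c$.

Parthasarathy's Dirac operator is $D=\sum_i Z_i\otimes Z_i\in U(\frg)\otimes C(\frp)$, where $\{Z_i\}$ is an orthonormal basis of $\frp_0$. For a $(\frg,K)$ module $X$, it acts on $X\otimes\Spin_G$, where $\Spin_G$ is a spin module for $C(\frp)$. Vogan's \emph{Dirac cohomology}
$$
H_D(X)=\Ker D/(\Ker D\cap\im D)
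$$
is a module for the spin double cover $\widetilde K$ of $K$. We write $E_\gamma$ for the irreducible $\frk$ module with highest weight $\gamma$. All $\widetilde K$-types below are genuine, meaning that $E_\gamma\otimes\Spin_G^*$ descends to $K$. No others occur in $X\otimes\Spin_G$.

\begin{thm}[Huang--Pand\v zi\'c \cite{HP}]\label{thm-HP}
If $X$ has an infinitesimal character and $E_\gamma$ occurs in $H_D(X)$, then $\gamma+\rho_c$ represents that infinitesimal character.
\end{thm}

When $G$ is equal rank, $H_D(X)$ has an even part and an odd part. Their difference is the \emph{Dirac index} $\DI(X)=H_D^+(X)-H_D^-(X)$. The index obeys a translation principle \cite{MPV}, which makes it computable, but it only bounds $H_D(X)$ from below. An irreducible unitary module of split $F_4$ can have zero index and non-zero Dirac cohomology \cite[Example 6.3]{DDY}.

The Dirac cohomology of $\aq(\lambda)$ with admissible $\lambda$ was found by Huang, Kang and Pand\v zi\'c \cite{HKP}. Dong and Huang \cite[Theorem B]{DH} treated irreducible unitary inducing modules in the weakly good range; see also \cite{P,D}. Beyond that range, the general results known to us concern the index alone. Dong and Wong computed it for weakly fair $\aq(\lambda)$ modules in \cite{DW1}. In \cite{DW2} they computed it for the unitary modules of $Sp(2n,\bbR)$ and $SO^*(2n)$ which Vogan \cite[Section 8]{V} induces from weakly unipotent representations.

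In this paper we compute the Dirac cohomology itself, for every $G$. Let $\frq=\frl\oplus\fru$ be a $\theta$-stable parabolic subalgebra, with cohomological induction functors $\caR^j$. Write $F_\mu$ for the irreducible $\frl\cap\frk$ module with highest weight $\mu$, and $\rho_c^L$ for the half sum of $\Delta^+(\frl\cap\frk,\frt)$. Let $W^L$ be the set of $w\in W(\frk,\frt)$ for which $w\rho_c$ is dominant for $\frl\cap\frk$.

\begin{thm}\label{thm-main}
Let $Z$ be an admissible $(\frl,L\cap K)$ module with an infinitesimal character. Suppose that $\caR^j(Z)=0$ for all $j\ne j_0$. Then for every $\widetilde K$-type $E_\gamma$,
\begin{equation}\label{eq-main}
[H_D(\caR^{j_0}(Z)):E_\gamma]=\sum_{w\in W^L}\big[H_D(Z):F_{w(\gamma+\rho_c)-\rho(\fru)-\rho_c^L}\big].
\end{equation}
If $G$ is equal rank, the term indexed by $w$ preserves parity when $l(w)$ is even and reverses it when $l(w)$ is odd, up to one overall interchange of $H_D^+$ and $H_D^-$.

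Without the vanishing hypothesis, the right side of \eqref{eq-main} is at most $\sum_j[H_D(\caR^j(Z)):E_\gamma]$.
\end{thm}

The module $Z$ need not be unitary or irreducible, and no dominance is required. In the weakly good range only $w=1$ contributes, and we recover the formula of \cite{DH} for connected groups. In general, \eqref{eq-main} says that the index formula remains true for Dirac cohomology once all its signs are erased.

The hypothesis holds throughout Vogan's class. We deduce a closed formula and a non-vanishing criterion for all weakly fair $\aq(\lambda)$ modules (Theorem \ref{thm-aq}). For $Sp(2n,\bbR)$ and $SO^*(2n)$ we show that the multiplicities computed in \cite{DW2} are the exact multiplicities in Dirac cohomology (Theorems \ref{thm-chain} and \ref{thm-nocancel}). Dong and Wong also conjecture that the composition factors of these modules exhaust the Dirac series of the two groups. We do not prove that conjecture.

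The proof uses the noncommutative Weil algebra of Alekseev and Meinrenken \cite{AM1,AM2} and Kostant's cubic Dirac operator \cite{Ko2}. The Weil algebra was applied to Dirac cohomology in \cite{AM2,Ku}. The Koszul homotopy in Section \ref{sec-second} is modelled on the one in \cite{HP}. Modules for $U(\frg)\otimes C(\frp)$ induced from a $\widetilde K$-type were studied by Pand\v zi\'c and Renard \cite{PR}. The new step is to attach to such an induced module a complex whose cohomology can be computed in two ways.

Section \ref{sec-pre} collects the background, and Section \ref{sec-proof} proves Theorem \ref{thm-main}. Section \ref{sec-aq} treats $\aq(\lambda)$ modules. Section \ref{sec-classical} is devoted to $Sp(2n,\bbR)$ and $SO^*(2n)$.

\section{Preliminaries}\label{sec-pre}

\subsection{Cohomologically induced modules}

Let $\frq=\frl\oplus\fru$ be defined by an element of $i\frt_0$ which is dominant for $\Delta^+(\frk,\frt)$. The normalizer $L$ of $\frq$ in $G$ is connected, and so is $K_L=L\cap K$. Put
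$$
\frk_L=\frl\cap\frk,\quad \frp_L=\frl\cap\frp,\quad \frm=(\fru\oplus\overline{\fru})\cap\frp,\quad S=\dim(\fru\cap\frk).
$$
For an $(\frl,K_L)$ module $Z$, set $Z^\#=Z\otimes\bigwedge^{\rm top}\fru$ and
$$
\caR^j(Z)=\Gamma^j({\rm pro}\,Z^\#),\qquad {\rm pro}\,Z^\#=\Hom_{U(\frq)}(U(\frg),Z^\#)_{K_L\text{-finite}}.
$$
Here $\Gamma^j$ are the derived Zuckerman functors \cite{KV}. If $Z$ has infinitesimal character $\Lambda_Z$, then each $\caR^j(Z)$ has infinitesimal character $\Lambda=\Lambda_Z+\rho(\fru)$.

Let $\mathfrak z$ be the center of $\frl$. The module $Z$ is \emph{weakly fair} if ${\rm Re}\langle\Lambda,\alpha|_{\mathfrak z}\rangle\ge0$ for all roots $\alpha$ of $\fru$. A module with real infinitesimal character for a semisimple algebra is \emph{weakly unipotent} if tensoring it with finite-dimensional modules never produces an infinitesimal character of smaller norm. The trivial module is an example.

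\begin{thm}[{\cite[Section 8]{V}, \cite[Chapter XII]{KV}}]\label{thm-Vogan}
Let $Z$ be weakly fair, and weakly unipotent for $[\frl,\frl]$. Then $\caR^j(Z)=0$ for $j\ne S$. If $Z$ is unitary, so is $\caR^S(Z)$.
\end{thm}

In the unitary case, $\caR^S(Z)$ is isomorphic to its Hermitian dual $\caL_S(Z)$, which is the module considered in \cite{DW2}.

\subsection{The noncommutative Weil algebra}\label{sec-weil}

Vector spaces here are $\bbZ/2$-graded. Tensor products and brackets follow the sign rule, and $\Hom$ includes maps of both parities. We normalize Clifford algebras by $xy+yx=B(x,y)$, which only rescales $D$. The following facts are from \cite{AM1,AM2,Ko2}.

Let $\frr\subseteq\frg$ be a reductive subalgebra on which $B$ is non-degenerate, and put $\caW(\frr)=U(\frr)\otimes C(\frr)$. For $x\in\frr$, let $\check x=1\otimes x$, and let $\hat x$ be the image of $x$ under the diagonal embedding of $\frr$. These elements generate $\caW(\frr)$, with defining relations
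\begin{equation}\label{eq-rel}
[\hat x,\hat y]=[x,y]^{\wedge},\qquad [\hat x,\check y]=[x,y]^{\vee},\qquad [\check x,\check y]=B(x,y).
\end{equation}
So $\caW(\frr)$ is the enveloping algebra of a Lie superalgebra with a central element set equal to $1$, and the PBW theorem applies. It has an odd derivation $d$ with
$$
d\check x=\hat x,\qquad d\hat x=0,\qquad d^2=0.
$$
Moreover, $d=[D_\frr,\cdot\,]$ for the cubic Dirac element $D_\frr\in\caW(\frr)$. The square $D_\frr^2$ lies in the center of $U(\frr)$, and acts by $\frac12B(\Lambda,\Lambda)$ on a module with infinitesimal character $\Lambda$.

If $\frs\subseteq\frr$ is another such subalgebra, the generators in \eqref{eq-rel} give an embedding $\caW(\frs)\subseteq\caW(\frr)$ compatible with $d$. The difference
$$
D_{\frr,\frs}=D_\frr-D_\frs
$$
supercommutes with $\caW(\frs)$, so $D_{\frr,\frs}^2=D_\frr^2-D_\frs^2$. This difference is Kostant's operator in $U(\frr)\otimes C(\frr\cap\frs^\perp)$. In particular, $D_{\frg,\frk}$ and $D_{\frl,\frk_L}$ are the Dirac operators of $G$ and $L$.

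Suppose that $\dim\frr$ is even, and let $\Sigma_\frr$ be a graded spin module. Then $C(\frr)={\rm End}(\Sigma_\frr)$, so $N\mapsto N\otimes\Sigma_\frr$ is an equivalence from graded $\frr$ modules to graded $\caW(\frr)$ modules. If $\dim\frs$ is also even, write $\Sigma_\frr=\Sigma_{\frr,\frs}\otimes\Sigma_\frs$. Under the equivalence, restriction to $\caW(\frs)$ sends $N$ to the diagonal $\frs$ module $N\otimes\Sigma_{\frr,\frs}$.

\subsection{The cubic Dirac operator of a Levi subalgebra}

Take the spin modules
$$
\Sigma_{\frg,\frl}=\textstyle\bigwedge\fru\otimes\bbC_{-\rho(\fru)},\qquad \Sigma_{\frk,\frk_L}=\bigwedge(\fru\cap\frk)\otimes\bbC_{-\rho(\fru\cap\frk)}.
$$

\begin{prop}\label{prop-Kostant}
{\rm (a) (\cite[Section 2]{HPR})} For any $\frg$ module $N$, the operator $D_{\frg,\frl}$ acts on $N\otimes\Sigma_{\frg,\frl}$ as $\partial+\partial'$. Here $\partial$ is a non-zero multiple of the boundary operator for $\fru$-homology, and $\partial'$ raises the exterior degree by one.

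{\rm (b) (\cite{Ko1,Ko2})} On $E_\gamma\otimes\Sigma_{\frk,\frk_L}$, the operator $D_{\frk,\frk_L}^2$ is semisimple, and
$$
\Ker D_{\frk,\frk_L}^2=\Ker D_{\frk,\frk_L}=\bigoplus_{w\in W^L}F_{w(\gamma+\rho_c)-\rho_c^L}.
$$
The summand indexed by $w$ lies in exterior degree $S-l(w)$.
\end{prop}

\section{Dirac cohomology of cohomologically induced modules}\label{sec-proof}

\subsection{An auxiliary complex}

We may assume that $\frk_L$ and $\frp_L$ have even dimension. To arrange this, multiply $G$ by $U(1)$, by $\bbR$, or by both, acting trivially on all modules. A factor $U(1)$ changes nothing. A factor $\bbR$ is needed only when $\dim\fra$ is odd. It replaces each of $\Spin_G$ and $\Spin_L$ by the sum of the two spin modules of the original Clifford algebra. These two differ only in the sign of $D$, so both sides of \eqref{eq-main} are doubled.

Choose graded spin modules $\Sigma_{\frk_L}$ and $\Spin_L$. Put $\Spin_G=\bigwedge(\fru\cap\frp)\otimes\bbC_{-\rho(\fru\cap\frp)}\otimes\Spin_L$, and
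$$
\Sigma_\frk=\Sigma_{\frk,\frk_L}\otimes\Sigma_{\frk_L},\quad
\Sigma_\frl=\Spin_L\otimes\Sigma_{\frk_L},\quad
\Sigma_\frg=\Spin_G\otimes\Sigma_\frk=\Sigma_{\frg,\frl}\otimes\Sigma_\frl.
$$
Let $Z'=Z\otimes\bbC_{\rho(\fru)}$, an $\frl$ module with infinitesimal character $\Lambda$. As $\rho(\fru)$ vanishes on $\frp_L$, we have $H_D(Z')=H_D(Z)\otimes\bbC_{\rho(\fru)}$.

Fix $E_\gamma$ and put $\tau=\gamma+\rho_c$. On the $E_\gamma$-isotypic part of $\caR^j(Z)\otimes\Spin_G$, the square of the Dirac operator is the scalar $\frac12\big(B(\Lambda,\Lambda)-B(\tau,\tau)\big)$. The same holds on the $F_{w\tau-\rho_c^L}$-isotypic part of $Z'\otimes\Spin_L$. If this scalar is non-zero, all multiplicities in Theorem \ref{thm-main} vanish. So assume
$$
\kappa:=\tfrac12B(\Lambda,\Lambda)=\tfrac12B(\tau,\tau).
$$

Consider the $\caW(\frk)$ module $Y=E_\gamma\otimes\Sigma_\frk$ and the $\caW(\frl)$ module $T=Z'\otimes\Sigma_\frl$. Then $D_\frk^2=\kappa$ on $Y$, and $D_\frl^2=\kappa$ on $T$. Define
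$$
M=\caW(\frg)\otimes_{\caW(\frk)}Y,\qquad \delta(a\otimes y)=da\otimes y+(-1)^{|a|}a\otimes D_\frk y.
$$
The operator $\delta$ is well defined because $d=[D_\frk,\cdot\,]$ on $\caW(\frk)$. It satisfies $\delta^2=\kappa$, and $[\delta,a]=da$ for $a\in\caW(\frg)$. Put
\begin{equation}\label{eq-complex}
\caK=\Hom_{\caW(\frl)}(M,T),\qquad \bd f=D_\frl f-(-1)^{|f|}f\delta.
\end{equation}
Both $D_\frl$ and $\delta$ induce $d$ on $\caW(\frl)$, so $\bd f$ is again $\caW(\frl)$-linear. Also $\bd^2f=D_\frl^2f-f\delta^2=0$. Thus $\caK$ is a $\bbZ/2$-graded complex. We now compute its cohomology twice.

\subsection{The cohomology in terms of $G$}

Write $M=P\otimes\Sigma_\frg$, where $P$ is a graded $\frg$ module. For every graded $\frg$ module $X$,
\begin{equation}\label{eq-P}
\Hom_\frg(P,X)=\Hom_{\caW(\frk)}(Y,X\otimes\Sigma_\frg)=\Hom_\frk(E_\gamma,X\otimes\Spin_G).
\end{equation}
Hence $P\cong U(\frg)\otimes_{U(\frk)}(E_\gamma\otimes\Spin_G^*)$, which is a projective $(\frg,K)$ module.

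The operator $\varepsilon=\delta-D_\frg$ supercommutes with $\caW(\frg)$. It therefore comes from an odd $\frg$-endomorphism of $P$, which we also call $\varepsilon$. Since
$$
\varepsilon(1\otimes y)=1\otimes D_\frk y-D_\frg\otimes y=-D_{\frg,\frk}(1\otimes y),
$$
composition with $\varepsilon$ corresponds under \eqref{eq-P} to the Dirac operator on $X\otimes\Spin_G$, up to sign.

\begin{lemma}\label{lemma-ext}
The $j$-th cohomology of the complex $\Hom_\frl(P\otimes\bigwedge^\bullet\fru,Z^\#)$, with the differential dual to the $\fru$-homology boundary, is $\Hom_\frg(P,\caR^j(Z))$. This identification is compatible with $\frg$-endomorphisms of $P$.
\end{lemma}

\begin{proof}
We have $\frg=\frp_L\oplus\frm\oplus\frk$. Symmetrization and the PBW theorem give
$$
P\cong U(\frl)\otimes_{U(\frk_L)}\big(\Sym(\frm)\otimes E_\gamma\otimes\Spin_G^*\big)
$$
as $(\frl,K_L)$ modules. So $P$ is projective over $(\frl,K_L)$, and so is each $P\otimes\bigwedge^j\fru$. The Koszul resolution $U(\frq)\otimes_{U(\frl)}(P\otimes\bigwedge^\bullet\fru)\to P$ is then a projective resolution over $(\frq,K_L)$. The cohomology in question is therefore
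$$
\Ext^j_{\frq,K_L}(P,Z^\#)=\Ext^j_{\frg,K_L}(P,{\rm pro}\,Z^\#)=\Hom_{\frg,K}(P,\Gamma^j{\rm pro}\,Z^\#).
$$
The first equality is Shapiro's lemma. The second holds because $\Gamma$ is right adjoint to the forgetful functor and $\Hom_{\frg,K}(P,\cdot\,)$ is exact. Every step is natural in $P$.
\end{proof}

\begin{prop}\label{prop-first}
There is a spectral sequence converging to $H(\caK)$ whose second page is
$$
\bigoplus_j\Hom_{\widetilde K}\big(E_\gamma,H_D(\caR^j(Z))\big),
$$
and whose $r$-th differential changes $j$ by $1-r$. A class of parity $e$ in $H_D(\caR^j(Z))$ has total parity $e+j$.
\end{prop}

\begin{proof}
By Section \ref{sec-weil},
$$
\caK=\Hom_\frl(P\otimes\Sigma_{\frg,\frl},Z')=\bigoplus_j\caK^j,\qquad \caK^j=\Hom_\frl(P\otimes\textstyle\bigwedge^j\fru,Z^\#).
$$
Since $f\in\caK$ is $\caW(\frl)$-linear, Proposition \ref{prop-Kostant}(a) gives
$$
\bd f=(-1)^{|f|}f(D_\frl-\delta)=-(-1)^{|f|}f(\partial+\varepsilon+\partial').
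$$
The three terms change $j$ by $1$, $0$ and $-1$ respectively.

Regard $\caK$ as a $2$-periodic complex whose term of degree $n$ is the part of $\caK$ of parity $n$. Filter that term by letting the $p$-th step consist of the components with $j\le n-p$. This filtration is finite in each degree and is preserved by $\bd$. In the resulting spectral sequence, the $r$-th differential changes $j$ by $1-r$.

The zeroth differential comes from $\partial$. By Lemma \ref{lemma-ext} and \eqref{eq-P}, the first page is $\bigoplus_j\Hom_{\widetilde K}(E_\gamma,\caR^j(Z)\otimes\Spin_G)$. The first differential comes from $\varepsilon$, so it is the Dirac operator up to sign. This gives the second page and the parities.
\end{proof}

\subsection{The cohomology in terms of $L$}\label{sec-second}

\begin{lemma}\label{lemma-koszul}
Restriction to $1\otimes Y\subseteq M$ is a quasi-isomorphism from $\caK$ to
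$$
\caK_0=\Hom_{\caW(\frk_L)}(Y,T),\qquad \bd f=D_\frl f-(-1)^{|f|}fD_\frk.
$$
\end{lemma}

\begin{proof}
Put $\widetilde\frm=\hat\frm\oplus\check\frm\subseteq\caW(\frg)$. This subspace is stable under $d$. Since $[\frk_L,\frm]\subseteq\frm$ and $B(\frk_L,\frm)=0$, it is also stable under $\ad\hat z$ and $\ad\check z$ for $z\in\frk_L$.

Extend these operators to derivations of the supersymmetric algebra $\Sym(\widetilde\frm)$. They commute with the supersymmetrization map $\sigma:\Sym(\widetilde\frm)\to\caW(\frg)$. The tensor product action makes $\Sym(\widetilde\frm)\otimes Y$ a $\caW(\frk_L)$ module, and we obtain a $\caW(\frl)$-linear map
$$
\caW(\frl)\otimes_{\caW(\frk_L)}\big(\Sym(\widetilde\frm)\otimes Y\big)\longrightarrow M,\qquad a\otimes s\otimes y\mapsto a\,\sigma(s)\otimes y.
$$
It is bijective. Indeed, $\frp=\frp_L\oplus\frm$, so for the PBW filtrations both sides have associated graded space $\Sym(\hat\frp\oplus\check\frp)\otimes Y$.

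Under this isomorphism,
$$
\delta(a\otimes s\otimes y)=da\otimes s\otimes y+(-1)^{|a|}a\otimes ds\otimes y+(-1)^{|a|+|s|}a\otimes s\otimes D_\frk y.
$$
Thus $M=\bigoplus_{n\ge0}M_n$, where $M_n$ is the part with $s\in\Sym^n(\widetilde\frm)$. Each $M_n$ is stable under $\caW(\frl)$ and $\delta$. Hence $\caK$ is the product of the complexes $\Hom_{\caW(\frl)}(M_n,T)$, and the factor $n=0$ is $\caK_0$.

Let $h$ be the odd derivation of $\Sym(\widetilde\frm)$ with $h\hat x=\check x$ and $h\check x=0$. Checking on generators, we see that $h$ supercommutes with $\ad\hat z$ and $\ad\check z$ for $z\in\frk_L$, and that $[d,h]=n$ on $\Sym^n(\widetilde\frm)$. Therefore
$$
H(a\otimes s\otimes y)=(-1)^{|a|}a\otimes hs\otimes y
$$
is a well-defined odd $\caW(\frl)$-linear operator on $M_n$, and $\delta H+H\delta=n$. Put $\mathbf hf=(-1)^{|f|}fH$. Then
$$
(\bd\mathbf h+\mathbf h\bd)f=f(H\delta+\delta H)=nf.
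$$
So all factors with $n>0$ are acyclic.
\end{proof}

\begin{prop}\label{prop-second}
We have
$$
H(\caK)\cong\bigoplus_{w\in W^L}\Hom_{\frk_L}\big(F_{w\tau-\rho_c^L},H_D(Z')\big).
$$
In the summand indexed by $w$, a class of parity $e$ in $H_D(Z')$ has total parity $e+S-l(w)$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma-koszul} we may replace $\caK$ by
$$
\caK_0=\Hom_{\frk_L}(E_\gamma\otimes\Sigma_{\frk,\frk_L},Z'\otimes\Spin_L).
$$
The two terms involving $D_{\frk_L}$ cancel in the differential. Hence $\bd=\bd'+\bd''$, where
$$
\bd'f=D_{\frl,\frk_L}f,\qquad \bd''f=-(-1)^{|f|}fD_{\frk,\frk_L}.
$$
These two operators anticommute, so $(\bd\bd''+\bd''\bd)f=-2fD_{\frk,\frk_L}^2$.

Decompose $E_\gamma\otimes\Sigma_{\frk,\frk_L}$ into eigenspaces of $D^2_{\frk,\frk_L}$. This splits $\caK_0$ into subcomplexes. By the last identity, those with non-zero eigenvalue are acyclic. On the remaining one, Proposition \ref{prop-Kostant}(b) gives $\bd''=0$, so $\bd$ is the Dirac operator of $L$. The decomposition of the kernel in that proposition now gives the result.
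\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-second}, the right side of \eqref{eq-main} is $\dim H(\caK)$. Proposition \ref{prop-first} then gives the inequality.

If $\caR^j(Z)=0$ for $j\ne j_0$, the differentials with $r\ge2$ vanish, because they change $j$. This gives \eqref{eq-main}. Comparing total parities, a class of parity $e$ in the term indexed by $w$ has parity $e+l(w)+S-j_0$ in $H_D(\caR^{j_0}(Z))$.
\end{proof}

\section{Dirac cohomology of weakly fair $\aq(\lambda)$ modules}\label{sec-aq}

Choose a positive system $\Delta^+(\frl,\frt)$ containing $\Delta^+(\frk_L,\frt)$, with half sum $\rho^L$. Let $W(\frl,\frt)^1$ be the set of $y\in W(\frl,\frt)$ such that $y\rho^L$ is dominant for $\frk_L$. For a $\Delta(\frk,\frt)$-regular weight $\nu$, let $\{\nu\}$ be its dominant $W(\frk,\frt)$-conjugate.

\begin{thm}\label{thm-aq}
Let $\bbC_\lambda$ be a weakly fair unitary character of $L$. If $\lambda|_\fra\ne0$, then $H_D(\aq(\lambda))=0$. Otherwise, put $\nu_y=\lambda+\rho(\fru)+y\rho^L$. Then
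$$
H_D(\aq(\lambda))=2^{[\dim\fra/2]}\bigoplus_yE_{\{\nu_y\}-\rho_c},
$$
where $y$ runs over the elements of $W(\frl,\frt)^1$ for which $\nu_y$ is $\Delta(\frk,\frt)$-regular. In particular, the Dirac cohomology is non-zero if and only if such a $y$ exists.

If $G$ is equal rank, the summand indexed by $y$ has sign $\det(y)\det(w)$ in the index, up to an overall sign, where $w\{\nu_y\}=\nu_y$.
\end{thm}

\begin{proof}
By Theorem \ref{thm-Vogan}, Theorem \ref{thm-main} applies to $\aq(\lambda)=\caR^S(\bbC_\lambda)$. On $\bbC_\lambda\otimes\Spin_L$, the Dirac operator is Clifford multiplication by the imaginary vector $\lambda|_\fra$. It is invertible if this vector is non-zero. Otherwise $H_D(\bbC_\lambda)=\bbC_\lambda\otimes\Spin_L$, and by \cite[Lemma 9.3.2]{W},
$$
\Spin_L=2^{[\dim\fra/2]}\bigoplus_{y\in W(\frl,\frt)^1}F_{y\rho^L-\rho_c^L}.
$$
In equal rank, the summand indexed by $y$ has the parity of $l(y)$, up to an overall shift \cite[Section 2.1]{DW2}.

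Each $\nu_y-\rho_c$ is a genuine weight for $\widetilde K$. So if $\nu_y$ is regular, then $\{\nu_y\}-\rho_c$ is the highest weight of a $\widetilde K$-type, and $\nu_y=w\{\nu_y\}$ for a unique $w\in W^L$. If $\nu_y$ is singular, it is not of the form $w(\gamma+\rho_c)$. Now apply \eqref{eq-main}.
\end{proof}

\begin{example}
Let $G$ be split $F_4$, and take the fair module $\aq(\lambda)$ of \cite[Example 4.4]{DW1}. Here $[\frl,\frl]=\mathfrak{sp}(6,\bbC)$, $\lambda=(-3,0,-3,0)$ and $\rho_c=(2,-1,\frac32,\frac12)$. Exactly two of the eight weights $\nu_y$ are regular:
$$
(\tfrac52,-\tfrac12,-\tfrac12,\tfrac32)\quad\text{and}\quad(\tfrac12,-\tfrac52,\tfrac32,\tfrac12).
$$
Both are conjugate to $\rho_c+(\frac12,\frac12,0,0)$, by elements $w$ of lengths $2$ and $1$. The two elements $y$ have the same determinant, so the index vanishes. Theorem \ref{thm-aq} gives $H_D(\aq(\lambda))=2E_{(\frac12,\frac12,0,0)}$, with one copy of each parity. This agrees with the \texttt{atlas} computation in \cite[Example 6.3]{DDY}.
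\end{example}

\section{Dirac cohomology for $Sp(2n,\bbR)$ and $SO^*(2n)$}\label{sec-classical}

Let $G$ be $Sp(2n,\bbR)$ or $SO^*(2n)$, so that $K=U(n)$. Then
$$
L=U(p_l,q_l)\times\cdots\times U(p_1,q_1)\times G_m,
$$
where $G_m$ has the same type as $G$ and rank $m\ge0$. The standard representation of $U(p_i,q_i)$ has $p_i$ weights of the form $e_a$ and $q_i$ weights of the form $-e_b$. Let
$$
Z=\bbC_{\lambda_l}\boxtimes\cdots\boxtimes\bbC_{\lambda_1}\boxtimes\pi,\qquad X=\caR^S(Z),
$$
where $\pi$ is an irreducible unitary weakly unipotent module of $G_m$, and $Z$ is weakly fair. These are the modules studied in \cite{DW2}.

The infinitesimal character of the $i$-th factor of $Z\otimes\bbC_{\rho(\fru)}$ is a set $\caC_i$ of $p_i+q_i$ consecutive integers. Following \cite{DW2}, we call it a \emph{chain}. Weak fairness implies that each chain has non-negative average. (For $SO^*(2n)$, a last factor $SO^*(2)\cong U(1)$ is read as $U(1,0)$ or $U(0,1)$, whichever makes this true.) We put no other condition on the chains. They may overlap in any way, and they may pass through $0$.

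\subsection{Multiplicities in Dirac cohomology}

A $\widetilde K$-type is $E_{\tau-\rho_c}$ for a strictly decreasing sequence $\tau$ of $n$ integers. We encode it as $v_\tau=v_{\tau_1}\wedge\cdots\wedge v_{\tau_n}$ in the exterior algebra on symbols $v_c$, $c\in\bbZ$. We do the same for $G_m$.

For finite sets $A\subseteq I\subset\bbZ$, put $\epsilon_A(c)=1$ if $c\in A$, and $\epsilon_A(c)=-1$ otherwise. Define
$$
\omega(I,r)=\sum_{A\subseteq I,\ |A|=r}\ \bigwedge_{c\in I}v_{\epsilon_A(c)c},
$$
with the factors taken in decreasing order of $c$.

\begin{thm}\label{thm-chain}
We have
$$
[H_D(X):E_{\tau-\rho_c}]=\sum[H_D(\pi):E_{\tau'-\rho_c(G_m)}].
$$
The sum is over all $\tau'$ and all subsets $A_i\subseteq\caC_i$ with $|A_i|=p_i$ such that the entries of $\tau'$, together with the numbers $\epsilon_{A_i}(c)c$ for $c\in\caC_i$ and $1\le i\le l$, list each entry of $\tau$ exactly once. Moreover,
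\begin{equation}\label{eq-index}
\DI(X)=\pm\,\omega(\caC_l,p_l)\wedge\cdots\wedge\omega(\caC_1,p_1)\wedge\DI(\pi).
\end{equation}
\end{thm}

\begin{proof}
An element $w\in W^L$ distributes the entries of $\tau$ among the unitary factors of $K_L$. The Dirac cohomology of the $i$-th character is that character tensored with the spin module of $U(p_i,q_i)$. It has one constituent for each $A_i\subseteq\caC_i$ of size $p_i$. This constituent has entries $A_i$ on $U(p_i)$ and $-(\caC_i\setminus A_i)$ on $U(q_i)$. Its sign is that of the shuffle $(A_i,\caC_i\setminus A_i)$. So the first assertion is \eqref{eq-main}.

For the second, note that $\det(w)v_\tau$ is the wedge of the entries of $w\tau$ in coordinate order. The shuffle sign restores the order of $\caC_i$. Permuting blocks of fixed sizes, and reversing the blocks of size $q_i$, only changes the overall sign.
\end{proof}

\subsection{Absence of cancellation}

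We say that a module \emph{has no cancellation} if its $H_D^+$ and $H_D^-$ have no $\widetilde K$-type in common. We first show that weak unipotence determines the shape of $\DI(\pi)$. For the unipotent families of \cite{BP,DW2}, these sign relations were found by direct calculation in \cite[Section 5]{DW2}.

\begin{lemma}\label{lemma-unip}
If $\DI(\pi)\ne0$, then it has one of the following forms, with integers $a_r$:
\begin{itemize}
\item[(a)] $v_k\wedge v_{k-1}\wedge\cdots\wedge v_{-k}\wedge\sum_ra_r\,\omega(I_0,r)$, where $k\ge0$ and $I_0=\{k+1,\dots,m-k-1\}$;
\item[(b)] $\sum_ra_r\,\omega(I_0,r)$, where $I_0=\{1,\dots,m\}$ and $a_r=(-1)^ra_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{thm-HP}, all monomials in $\DI(\pi)$ have the same multiset of absolute values of indices. Let $n_c$ be the multiplicity of $c$ in it. Then $n_0\le1$, and $n_c\le2$ for all $c$.

The index is additive, and $\DI(\pi\otimes\bbC^{2m})=\DI(\pi)\otimes\bbC^{2m}$; see \cite{MPV}. By Pieri's rule, tensoring with $\bbC^{2m}$ is the derivation $v_c\mapsto v_{c+1}+v_{c-1}$. By weak unipotence and Theorem \ref{thm-HP}, the result contains no monomial of smaller norm than those of $\DI(\pi)$.

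For $c\ge1$, let $T_c$ be the derivation which sends $v_{\pm c}$ to $v_{\pm(c-1)}$ and kills the other symbols. Different $T_c$ produce different multisets, so $T_c\DI(\pi)=0$ for every $c$. The operator $T_c$ involves only the factors with absolute value $c$ or $c-1$, and we examine it on those.

Let $c\ge2$. If $(n_c,n_{c-1})$ is $(1,0)$, $(2,0)$ or $(2,1)$, then $T_c$ is injective. Hence $n_c\le n_{c-1}$. If $n_c=n_{c-1}=1$, the kernel of $T_c$ is spanned by
$$
v_c\wedge v_{c-1},\qquad v_c\wedge v_{1-c}+v_{-c}\wedge v_{c-1},\qquad v_{-c}\wedge v_{1-c}.
$$
So $I_0=\{c\ge1\mid n_c=1\}$ is an interval, and the coefficient of a monomial depends only on how many elements of $I_0$ carry a plus sign. When $n_0=1$, this is (a).

Let $n_0=0$. If $n_1=2$, then $T_1$ is injective, so $n_1\le1$. If $n_1=1$, the kernel of $T_1$ is spanned by $v_1-v_{-1}$. If $n_1=0$, then $m=0$. This gives (b).
\end{proof}

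\begin{thm}\label{thm-nocancel}
If $\pi$ has no cancellation, then neither $X$ nor any of its composition factors has cancellation. Thus $[H_D(X):E_{\tau-\rho_c}]$ is the absolute value of the coefficient of $v_\tau$ in \eqref{eq-index}.
\end{thm}

The hypothesis holds for the trivial module. By \cite[Sections 3 and 4]{DW2}, which build on \cite{BP}, it also holds for all the unipotent modules $X(r,s;\epsilon,\eta)$, $X'(r,s;\epsilon,\eta)$ and $X(r,s)$ considered there.

\begin{proof}
Since $X$ is unitary, its composition factors are direct summands, so it suffices to treat $X$. If $\DI(\pi)=0$, then $H_D(\pi)=0$, and hence $H_D(X)=0$. Otherwise, expand \eqref{eq-index} using Lemma \ref{lemma-unip}.

A term of the expansion is indexed by a subset $A_0\subseteq I_0$, of some size $r$, and subsets $A_i\subseteq\caC_i$ of size $p_i$. It equals $a_r$ times a wedge product. By Theorem \ref{thm-chain}, the multiplicity of $E_{\tau-\rho_c}$ in $H_D(X)$ is the sum of $|a_r|$ over the terms whose wedge product is $\pm v_\tau$. We must show that any two such terms $(A_i)$ and $(A_i')$ have the same sign. Put $r=|A_0|$ and $r'=|A_0'|$.

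For $i\ge1$, let $I_i=\caC_i\cap\bbZ_{\ge0}$. As $\caC_i$ has non-negative average, $I_i$ is the set of absolute values of its elements. In a non-zero wedge product, each positive absolute value occurs at most twice, and $0$ occurs at most once. So at most one chain contains $0$; call it $\caC_z$ if it exists. Also, no integer lies in three of the intervals $I_0,\dots,I_l$.

Join distinct $i,j\in\{0,\dots,l\}$ by an edge when $I_i\cap I_j\ne\emptyset$. This graph is a forest. Indeed, in a cycle, the interval with the smallest right endpoint would share that endpoint with both of its neighbors.

If an absolute value $c>0$ occurs only once, its sign is dictated by $\tau$. So the two terms can differ only in the following ways:
\begin{itemize}
\item[(i)] an element $c\in I_i\cap I_j$, which lies in exactly one of $A_i$ and $A_j$, moves to the other;
\item[(ii)] a pair $\pm c\in\caC_z$ with $c>0$, which lies wholly inside or wholly outside $A_z$, changes side;
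\item[(iii)] the element $0$ enters or leaves $A_z$.
\end{itemize}
A change of type (i) or (ii) transposes the factors $v_c$ and $v_{-c}$. A change of type (iii) leaves the wedge product unaltered. Let $N$ be the number of changes of types (i) and (ii). It suffices to prove that $a_{r'}=(-1)^Na_r$.

For an edge $\{i,j\}$, put
$$
\varphi_{ij}=|A_i'\cap I_i\cap I_j|-|A_i\cap I_i\cap I_j|=-\varphi_{ji}.
$$
The number of changes of type (i) on this edge is congruent to $\varphi_{ij}$ modulo $2$. We have $\sum_j\varphi_{0j}=r'-r$. For $i\ne0,z$ we have $\sum_j\varphi_{ij}=0$, because $|A_i|=|A_i'|$. So the edges with $\varphi_{ij}\ne0$ form a forest whose leaves lie in $\{0,z\}$. This forest is empty, or is a path from $0$ to $z$.

Suppose that it is empty. Then $r=r'$, and the number of changes of type (i) is even. If $z$ exists, then $|A_z|=|A_z'|$ gives $2\psi+\eta=0$. Here $\psi$ is the net number of pairs entering $A_z$, and $\eta\in\{0,\pm1\}$ records the change at $0$. Hence $\psi=0$, and the number of changes of type (ii) is even. So $N$ is even, as required.

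Suppose that it is a path from $0$ to $z$. Then $I_0\ne\emptyset$ and $I_z\ne\{0\}$. As $v_0$ is already supplied by $\caC_z$, we are in case (b) of Lemma \ref{lemma-unip}. Thus $1\in I_0\cap I_z$, and the path is the single edge $\{0,z\}$. The absolute value $1$ now occurs twice, so $-1\notin\caC_z$, and there are no changes of type (ii). Therefore $N\equiv\varphi_{0z}=r'-r\pmod 2$, and $a_{r'}=(-1)^{r'-r}a_r=(-1)^Na_r$.
\end{proof}

\begin{remark}\label{rmk-product}
Suppose in Theorem \ref{thm-nocancel} that $\DI(\pi)\ne0$ and that no chain contains $0$. The proof shows that $r=|A_0|$ and $r_{ij}=|A_i\cap I_i\cap I_j|$ are the same for all terms giving $\tau$. Conversely, any redistribution of the overlaps which keeps these numbers gives such a term. So if there is at least one term,
$$
[H_D(X):E_{\tau-\rho_c}]=|a_r|\prod_{0\le i<j\le l}\binom{|I_i\cap I_j|}{r_{ij}}.
$$
The same argument applies to the weakly fair $\aq(\lambda)$ modules of $U(p,q)$. One uses two independent families of symbols in place of $v_c$ and $v_{-c}$, and the vertices $0$ and $z$ are absent. Hence these modules have no cancellation, and the index computed in \cite{DW1} gives their full Dirac cohomology.
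\end{remark}

\begin{example}
Take the module of $Sp(22,\bbR)$ considered in \cite[Section 5]{DW2}, with $\caC_1=\{5,4,3\}$, $(p_1,q_1)=(1,2)$ and $\pi=X(4,2;0,0)$. Here $k=2$, $I_0=\{3,4,5\}$ and $|a_2|=2$. The only possible $\tau$ is $(5,4,\dots,-5)$, and it forces $r=2$. By Remark \ref{rmk-product}, $H_D(X)$ is exactly $2\binom32=6$ copies of the trivial $\widetilde K$-type.
\end{example}

\begin{example}
Let $L=U(p,q)$ with $p+q=n$, and take the single chain $\{a,a-1,\dots,-b\}$, where $a\ge b\ge0$. Write $\{b+1,\dots,a\}=J\amalg J'$, and let $\tau$ have entries $J\cup\{b,\dots,-b\}\cup(-J')$. A subset $A_1$ gives $\tau$ when it consists of $J$, some pairs $\pm c$ with $1\le c\le b$, and possibly $0$. So by Theorem \ref{thm-chain},
$$
[H_D(\aq(\lambda)):E_{\tau-\rho_c}]=\binom{b}{\lfloor(p-|J|)/2\rfloor},
$$
and no other $\widetilde K$-types occur.
\end{example}

\begin{thebibliography}{DW2}

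\bibitem[AM1]{AM1} A. Alekseev, E. Meinrenken, \emph{The non-commutative Weil algebra}, Invent. Math. 139 (2000), 135--172.

\bibitem[AM2]{AM2} A. Alekseev, E. Meinrenken, \emph{Lie theory and the Chern--Weil homomorphism}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 303--338.

\bibitem[BP]{BP} D. Barbasch, P. Pand\v zi\'c, \emph{Dirac cohomology of unipotent representations of $Sp(2n,\bbR)$ and $U(p,q)$}, J. Lie Theory 25 (2015), 185--213.

\bibitem[DDY]{DDY} J. Ding, C.-P. Dong, L. Yang, \emph{Dirac series for some real exceptional Lie groups}, arXiv:1809.06034.

\bibitem[D]{D} C.-P. Dong, \emph{A non-vanishing criterion for Dirac cohomology}, arXiv:2107.09220.

\bibitem[DH]{DH} C.-P. Dong, J.-S. Huang, \emph{Dirac cohomology of cohomologically induced modules for reductive Lie groups}, Amer. J. Math. 137 (2015), 37--60.

\bibitem[DW1]{DW1} C.-P. Dong, K. D. Wong, \emph{On the Dirac series of $U(p,q)$}, arXiv:2003.07165.

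\bibitem[DW2]{DW2} C.-P. Dong, K. D. Wong, \emph{Dirac index of some unitary representations of $Sp(2n,\bbR)$ and $SO^*(2n)$}, arXiv:2102.07942.

\bibitem[HKP]{HKP} J.-S. Huang, Y.-F. Kang, P. Pand\v zi\'c, \emph{Dirac cohomology of some Harish-Chandra modules}, Transform. Groups 14 (2009), 163--173.

\bibitem[HP]{HP} J.-S. Huang, P. Pand\v zi\'c, \emph{Dirac cohomology, unitary representations and a proof of a conjecture of Vogan}, J. Amer. Math. Soc. 15 (2002), 185--202.

\bibitem[HPR]{HPR} J.-S. Huang, P. Pand\v zi\'c, D. Renard, \emph{Dirac operators and Lie algebra cohomology}, Represent. Theory 10 (2006), 299--313.

\bibitem[KV]{KV} A. Knapp, D. Vogan, \emph{Cohomological Induction and Unitary Representations}, Princeton Univ. Press, 1995.

\bibitem[Ko1]{Ko1} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem[Ko2]{Ko2} B. Kostant, \emph{A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. 100 (1999), 447--501.

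\bibitem[Ku]{Ku} S. Kumar, \emph{Induction functor in non-commutative equivariant cohomology and Dirac cohomology}, arXiv:math/0305304.

\bibitem[MPV]{MPV} S. Mehdi, P. Pand\v zi\'c, D. Vogan, \emph{Translation principle for Dirac index}, Amer. J. Math. 139 (2017), 1465--1491.

\bibitem[P]{P} P. Pand\v zi\'c, \emph{Dirac cohomology and the bottom layer $K$-types}, Glas. Mat. 45 (2010), 453--460.

\bibitem[PR]{PR} P. Pand\v zi\'c, D. Renard, \emph{Dirac induction for Harish-Chandra modules}, J. Lie Theory 20 (2010), 617--641.

\bibitem[V]{V} D. Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. 120 (1984), 141--187.

\bibitem[W]{W} N. Wallach, \emph{Real Reductive Groups I}, Academic Press, 1988.

\end{thebibliography}

\end{document}
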